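\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Existential closedness]{Existential closedness in maximal immediate extensions of imperfect valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a valued field of characteristic $p>0$, of finite rank and finite $p$-degree, whose value group is divisible or a $\Z$-group. We show that it is existentially closed in at least one of its maximal immediate extensions if and only if it is henselian, defectless, and has an optimal approximation property for additive polynomials. So the obstruction discovered by Kuhlmann is the only one. The criterion applies to extremal fields. We also obtain an existential Ax--Kochen--Ershov principle for power series fields with imperfect residue fields. No form of resolution of singularities and no bound on transcendence degrees is assumed.
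\end{abstract}
\maketitle

\section{Introduction}
We write $vK$, $Kv$ and $\cO_K$ for the value group, residue field and valuation ring of a valued field $(K,v)$. The value of a tuple or a polynomial is the least value of its entries or coefficients. All fields have characteristic $p>0$, and existential closedness of valued fields refers to the language of valued fields.

Maximal immediate extensions exist by a theorem of Krull, and Kaplansky \cite{Ka} proved their uniqueness under his hypothesis A. For imperfect fields uniqueness can fail drastically. Blaszczok and Kuhlmann \cite{BK} construct fields with one maximal immediate extension that is algebraic and another of infinite transcendence degree. Their work is motivated by local uniformization and by the model theory of valued fields. In both subjects one needs something other than uniqueness: solutions found in a maximal immediate extension should yield solutions in $K$. So we ask when $K$ is existentially closed in such an extension.

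For this, $K$ must be henselian and defectless \cite[Lemma 5.5]{Ku2}. If $K$ is perfect, then these conditions say that $K$ is tame, and they suffice by Kuhlmann's theory of tame fields \cite{Ku2}. For imperfect fields they do not. In \cite{Ku1}, Kuhlmann constructs a henselian defectless extension of $\F_p((t))$ of transcendence degree one which lacks a property of additive polynomials that holds in maximal fields. He asks which condition remedies this, and whether extremal fields are existentially closed in their maximal immediate extensions \cite[Open problems 9 and 13]{Ku3}. The positive results that we know for imperfect fields concern dense extensions, extensions without transcendence defect, or variants of tame fields, or they rely on resolution of singularities. See \cite{Ku3}, and \cite{ADF,KK} for the related hypothesis (R4).

An \textbf{additive map} $Q$ is an $r$-tuple of additive polynomials in variables $Y_1,\dots,Y_m$. Let $\beta_iY_i^{q_i}$, with $\beta_i$ an $r$-tuple, be its term of highest degree in $Y_i$. The \textbf{principal part} of $Q$ is $Q^\circ=\sum_i\beta_iY_i^{q_i}$. We call $Q$ \textbf{anisotropic} over a valued field $(K,w)$ if its coefficients are integral and the reduction of $Q^\circ$ has no nontrivial zero in $Kw$. Consider the following property of $(K,w)$.

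\smallskip\noindent
\textbf{(W)} \ For every anisotropic $Q$ and every $a\in K^r$, the set of values $\min\{0,w(a-Q(y))\}$, $y\in K^m$, has a largest element.
\smallskip

This is a weak form of the optimal approximation property studied in \cite{Ku1,DK,AK}. Our main theorem says that nothing else is needed.

\begin{theorem}\label{MT}
Take a valued field $(K,v)$ of finite rank and finite $p$-degree such that $vK$ is divisible or a $\Z$-group. The following are equivalent:

\noindent a) $(K,v)$ is existentially closed in some maximal immediate extension;

\noindent b) $(K,v)$ is henselian and defectless, and $(K,w)$ satisfies {\rm (W)} for every coarsening $w$ of $v$ with divisible value group (including $w=v$ if $vK$ is divisible).
\end{theorem}

Recall that $(K,v)$ is \textbf{extremal} if for every polynomial $f$ in several variables, $vf$ attains a maximum on the tuples from $\cO_K$.

\begin{corollary}\label{extr}
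Every extremal field of finite rank and finite $p$-degree is existentially closed in one of its maximal immediate extensions.
\end{corollary}

Theorem~\ref{MT} will follow from a lifting theorem in rank one.

\begin{theorem}\label{lift}
Take a henselian field $(K,v)$ satisfying {\rm (W)} whose value group is a nontrivial divisible subgroup of $\R$. Assume that $K$ has a finite $p$-basis whose residues form a $p$-basis of $Kv$, and let $k$ be an extension of $Kv$ with the same $p$-basis. Then there is a maximal field $M\supseteq K$ with $vM=vK$ and $Mv=k$ that has the following property. If $K^*$ is an $|M|^+$-saturated elementary extension of $K$, then every embedding of $k$ in $K^*v$ over $Kv$ is induced by an embedding of $M$ in $K^*$ over $K$.
\end{theorem}

Power series fields are among the fields $M$ that our construction produces.

\begin{theorem}\label{hahn}
Let $\Gamma\neq0$ be a divisible subgroup of $\R$, and let $k_1\subseteq k$ be fields of the same finite $p$-degree with $k_1$ existentially closed in $k$. Take a truncation closed subfield $K$ of $k_1((\Gamma))$ which contains $k_1$ and all monomials. Then $K$ is existentially closed in $k((\Gamma))$ if and only if $K$ is henselian, $K=k_1K^p$, and $K$ satisfies {\rm (W)}. In particular, $k_1((\Gamma))$ is existentially closed in $k((\Gamma))$.
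\end{theorem}

For tame fields one argues by induction on the transcendence degree. This is not available here, because closing a field under the components with respect to a $p$-basis raises the transcendence degree. Instead, we build $M$ as a well-ordered tower whose steps are defined by additive equations, in the spirit of \cite{Ka}. Along the tower we prove a statement about torsors under wound unipotent groups. Such a torsor is either unramified in the direction of the last step, and then it descends to the preceding field; or it is ramified, and then a small perturbation of the embedding replaces its group by a smaller one. The second case is modelled on Kato's refined Swan conductor \cite{Kato} and on the ramification theory of Abbes and Saito \cite{AS}.

Let us state what is not proved. We do not know whether a field satisfying b) is existentially closed in \emph{every} maximal immediate extension. Our steps solve infinitely many additive equations exactly, and we cannot arrange this inside an arbitrary maximal field. Nor do we treat infinite rank. So Open problem 13 of \cite{Ku3} is answered only in part, and (R4) remains open.

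\section{Preliminaries}
The \textbf{size} of a tuple or a polynomial $x$ is $s(x)=\max\{0,-vx\}$. We use freely that maximal fields are henselian, defectless and spherically complete, and that in rank one a field is dense in its henselization.

\subsection{Fields with a fixed $p$-basis}
Fix $t=(t_1,\dots,t_e)$. A valued field $F$ is a \textbf{$t$-field} if $t$ is a $p$-basis of $F$ which lies in $\cO_F$ and has $p$-independent residues. For $q=p^n$, each $x\in F$ is then uniquely $\sum_It^Ix_I^q$ with $0\le I_j<q$, and
\begin{equation}\label{orth}
v\Big(\sum_I t^Ix_I^q\Big)=q\min_I vx_I .
\end{equation}
The $x_I$ are the \textbf{components} of $x$ of level $n$. Henselizations, completions, unramified algebraic extensions and maximal immediate extensions of $t$-fields are $t$-fields. An extension of $t$-fields is separable, and so is its residue field extension. A $t$-field is \textbf{real} if its value group is a nontrivial divisible subgroup of $\R$.

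Fix a nonprincipal ultrafilter on $\mathbb N$. The \textbf{metric ultraproduct} of fields $F_n$ with values in $\R$ consists of the sequences whose values are bounded below, modulo those whose values tend to $\infty$. It is spherically complete. If the $F_n$ are real $t$-fields, it is a $t$-field with value group $\R$. Its residue field carries a natural \textbf{fine valuation}, whose residue field is the ordinary ultraproduct of the fields $F_nv$. We write $F^\omega$ for the metric ultrapower of a field or normed ring. Note that $Fv\subseteq F^\omega v$.

\begin{lemma}\label{amalg}
Two extensions $F\subseteq F_1$, $F\subseteq F_2$ of $t$-fields with values in $\R$ embed over $F$ in a common $t$-field with values in $\R$.
\end{lemma}
\begin{proof}
We may assume the fields complete. Since $F_i=F\otimes_{F^p}F_i^p$ isometrically, the ring $A=F_1\otimes_FF_2$ with its tensor product norm satisfies $A=\sum t^IA^p$ and $\|\sum t^Ix_I^p\|=\max\|x_I\|^p$. Following Berkovich \cite[\S1.2]{Be}, take a minimal ring seminorm below this norm with the same property and $\|1\|=1$. It is power multiplicative. For $\|f\|\ne0$, the seminorm $x\mapsto\lim_n\|xf^n\|/\|f\|^n$ again has the property, so it equals the given one. Hence our seminorm is multiplicative. The quotient field of $A$ modulo its kernel is as required.
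\end{proof}

\subsection{Anisotropic maps}
Anisotropy is preserved under extensions with separable residue field extension \cite[Appendix B.1]{CGP}, under coarsenings, and under ultraproducts. Put $Q^-=Q-Q^\circ$ and $\wt Y=-\min_iq_i\,vY_i$. If $Q$ is anisotropic and $\wt Y>0$, then
\begin{equation}\label{aniso}
s(Q(Y))=\wt Y\quad\text{and}\quad s(Q^-(Y))\le \tfrac1p\wt Y .
\end{equation}
So for $\gamma<0$, the solutions of $v(a-Q(y))\ge\gamma$ form a polydisc if there are any, and these polydiscs are nested. Hence \emph{maximal fields satisfy} (W).

Let $F$ be a real $t$-field. A \textbf{Gauss ring} over $F$ is a ring $R=F\otimes\cA$, where $\cA$ is \'etale over some $\cO_F[u_1,\dots,u_d]$ and free as an $\cO_F$-module, normed so that its ring of integral elements $R^\circ$ is $\cA$. Its norm is given by the finitely many valuations attached to the generic points of the special fibre. A \textbf{Gauss field} over $F$ is a finite unramified extension of the henselization of $F(u)$, where $u=(u_1,\dots,u_d)$ has algebraically independent residues. It is a $(t,u)$-field.

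The next proof uses that taking components lowers degrees, a device known from the Cartier operator \cite{An}.

\begin{lemma}\label{nucleus}
Let $F$ be a real $t$-field satisfying {\rm (W)}.

\noindent a) Take a Gauss ring $R$ over $F$, a real $t$-field $F'\supseteq F$, and $R'=(F'\otimes_FR)^\omega$. If $Q$ is anisotropic over $F$ and $f\in R^r$, then $s(f-Q(Y))$, $Y\in R'^m$, has a minimum, and it is attained in $R^m$.

\noindent b) If $F$ is henselian, then every Gauss field over $F$ satisfies {\rm (W)}.
\end{lemma}
\begin{proof}
a) Let $q=\max q_i$. Both $R$ and $R'$ are free over their $q$-th powers on the monomials $\theta^J$ in $\theta=(t,u)$, and the analogue of \eqref{orth} holds. Write $Y_i=\sum_J\theta^JY_{i,J}^{q/q_i}$. The components of $Q^\circ(Y)$ are linear forms in the $Y_{i,J}$ over $\cO_F$. By anisotropy their matrix has injective reduction, so it has an integral left inverse. This gives an additive map $\Lambda$ with $\Lambda Q^\circ=\mathrm{id}$ and $\wt\Lambda(g)\le-vg$.

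Filter $R$ by the degree in fixed generators of $\cA$. Every monomial is a $q$-th power times one of finitely many monomials, so $\deg\Lambda(g)_i\le\deg g/q_i+c$ for a constant $c$. Hence for large $D$, the finite-dimensional space $X=\{Y\mid\deg Y_i\le D/q_i+c\}$ is stable under
\[
\Phi(Y)=\Lambda(f-Q^-(Y))=Y+\Lambda(f-Q(Y)).
\]
In orthonormal bases, $Q|_X$ is an anisotropic map over $F$. By (W), some $Y\in X$ minimizes $s(f-Q(Y))$ on $X$; let $\sigma$ be the minimum. Suppose that $Y'\in R'^m$ does better. By \eqref{aniso}, $\wt(Y'-Y)=\sigma$, and $Q^\circ(Y'-Y)$ differs from $f-Q(Y)$ by a tuple of size $<\sigma$. Applying $\Lambda$ gives $\wt(Y'-\Phi(Y))<\sigma$. Then $\Phi(Y)\in X$ also does better, a contradiction.

b) The residue field of a Gauss field is the quotient field of $Fv\otimes_{k'}A$, where $k'\subseteq Fv$ is finitely generated and $A$ is \'etale over $k'[u]$. Lift $k'$ to a subfield of $\cO_F$ and put $\cA=\cO_F\otimes_{k'}A$. The localizations of $\cA$ at elements of value $0$ have dense union in the valuation ring of the Gauss field, and their finite-dimensional subspaces have orthonormal bases. By \eqref{aniso} we may replace $Q$ and $f$ by close approximations. So they are defined over such a localization, and after localizing further so is the left inverse. Now argue as in a), with the Gauss field in place of $R'$.
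\end{proof}

\subsection{Wound groups}
Let $k$ be a field of finite $p$-degree. We use Tits' theory as presented in \cite[Appendix B]{CGP}. A smooth unipotent $k$-group $U$, not necessarily connected, is \textbf{wound} if it contains no subgroup $\Ga$. Equivalently, all morphisms $\A^1\to U$ are constant. This is insensitive to separable field extensions.

A $k$-scheme $S$ of finite type has a largest geometrically reduced closed subscheme $S^\natural$. It contains all points of $S$ in separable extensions, and its formation commutes with products and separable extensions \cite[Lemma C.4.1]{CGP}. If $S$ is a unipotent group, then $S^\natural$ is a smooth group. Its quotient by its largest split subgroup is wound; we denote it by $S^w$.

If the principal part of an additive map over $k$ has a nontrivial zero, then an invertible additive substitution lowers one of the $q_i$ or removes a variable. So after a substitution which raises no degree, the map is anisotropic in some variables and independent of the others (cf.\ \cite{DK}).

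\begin{lemma}\label{series}
A wound group has a central series of smooth subgroups whose quotients are kernels of smooth surjective anisotropic additive maps.
\end{lemma}
\begin{proof}
Let $U\neq1$, and let $Z\ne1$ be the Zariski closure of the $p$-torsion in the centre of $U(k^{\rm sep})$. For a morphism $x:\A^1\to U/Z$ with $x(0)=1$, the commutators of $x$ with points of $U$ and the power $x^p$ are morphisms $\A^1\to U$. They are trivial, hence so is $x$. Thus $U/Z$ is wound. The group $Z$ embeds in a vector group, and the quotient is a vector group \cite[B.1]{CGP}. Since $Z$ is wound, the quotient map can be made anisotropic. Now use induction.
\end{proof}

For wound groups write $U'\prec U$ if $\dim U'<\dim U$, or if $U'=C/B$, where $C$ is an open subgroup of $U$ and $B$ is a nontrivial finite normal subgroup scheme of $C$ which embeds in $\Ga$.

\begin{lemma}\label{wf}
The relation $\prec$ is well-founded.
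\end{lemma}
\begin{proof}
In an infinite descending chain, the dimension and the number of components become constant. So we get an infinite chain of isogenies $U_i\to U_{i+1}$ of connected wound groups whose kernels are nontrivial subgroups of $\Ga$. Let $Z_i$ be the largest smooth connected central $p$-torsion subgroup of $U_i$. Then $U_i/Z_i$ is wound \cite[B.3]{CGP}, and eventually $Z_i$ maps onto $Z_{i+1}$. Subgroups and quotients of finite subgroups of $\Ga$ embed in $\Ga$. By induction on the dimension, we may therefore assume that $U_0=\ker Q$, with $Q$ as in Lemma~\ref{series} and all $q_i\le q$.

Let $N(Q)$ be the set of all $Q\circ\chi$ with $\chi$ an additive map in one variable. Let $B=\ker\psi\subseteq\Ga$ be the kernel of $U_0\to U_1$, and extend $B\to U_0\subseteq\Ga^m$ to a homomorphism $\chi:\Ga\to\Ga^m$. Then $Q\circ\chi=A\circ\psi$ for an additive map $A$. Choose $\chi$ so that $\deg A$ is minimal. The leading coefficient of $A\circ\psi$ lies in the $k^q$-vector space $Q^\circ(k^m)$. If $\deg A\ge q$, then so does that of $A$, and $\deg A$ could be lowered. Hence $\deg A<q$. Moreover $A\notin N(Q)$, since $U_0$ is wound and $B\neq0$.

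The kernel of $Q(Y)-A(T)$ contains $(\chi,\psi)(\Ga)$, and the quotient is $U_1$. Making this map anisotropic, we obtain $U_1=\ker Q'$, where $Q'$ has degrees $\le q$ and $N(Q')\supsetneq N(Q)$. Each $N(Q)$ is determined by its elements of degree $\le q$. Under the substitutions $T\mapsto cT$, these form a subspace of a fixed finite-dimensional $k$-vector space. So the chain is finite.
\end{proof}

\section{Torsors over valued fields}
Fix a field $k_0$ and a $k_0$-group $U$ with a series as in Lemma~\ref{series}. All valued fields in this section contain $k_0$, trivially valued, and the maps of the series are anisotropic over them.

Embed $U$ in a group $G$ of upper unitriangular matrices. By Chevalley's theorem, $U$ is the stabilizer of a vector $o$ in a representation of $G$, and the representation can be taken over $\F_p$. The orbit $V=G/U$ is closed, and it is isomorphic to an affine space \cite{Ro}. The $U$-torsors over a $k_0$-algebra $R$ correspond to the $G(R)$-orbits in $V(R)$. If $R$ is normed, the \textbf{size} of a torsor is the infimum of the sizes of its representatives. The torsor is \textbf{unramified} if it has an integral representative, that is, a model over $R^\circ$.

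\begin{lemma}\label{bound}
There is a constant $c$ such that $s(g)\le c\max\{s(f),s(gf)\}$ for all $f\in V(F)$, $g\in G(F)$ and all valued fields $F$ as above.
\end{lemma}
\begin{proof}
First let $f$ and $gf$ be integral. We may assume $F$ strictly henselian. Then both lie in $G(\cO_F)o$, so it suffices that $U(F)=U(\cO_F)$. This follows from \eqref{aniso} by induction along the series. If no $c$ exists, take an ultraproduct of counterexamples and coarsen the valuation so that $f$ and $gf$ become integral but $g$ does not. This contradicts the first case.
\end{proof}

The lemma extends to rings normed by valuations. It shows that integral models are unique, so an unramified torsor has a well-defined \textbf{reduction}. It also shows that replacing $f$ by a point which is close enough, in terms of $s(f)$, does not affect being unramified, the reduction, or having size $0$. By Hensel's Lemma, it does not affect triviality over a henselian field either.

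We will use the following d\'evissage. Let $Z=\ker Q$ be central in $U$, and let $P$ be a torsor over $R$ such that $P/Z$ has a model over $R^\circ$. On affine schemes, $H^2(\cdot,Z)=0$ and $H^1(R,Z)=R^r/Q(R^m)$. So the model lifts to a $U$-torsor $P'$ over $R^\circ$, and
\begin{equation}\label{dev}
P=P'+[f]\quad\text{with } f\in R^r .
\end{equation}
By the uniqueness of models, $P$ is unramified over a normed extension $R'$ if and only if $f-Q(Y)$ is integral for some $Y\in R'^m$. Induction and Lemma~\ref{nucleus} give:

\begin{lemma}\label{descent}
In the situation of Lemma~\ref{nucleus}\,a), a torsor over $R$ which is unramified over $R'$ is unramified over $R$. In particular, torsors of size $0$ over $R$ are unramified.
\end{lemma}

\begin{lemma}\label{threshold}
Let $F$ be a $t$-field with divisible value group, and let $P$ be a nontrivial torsor on $\A^d_F$ with a rational point above $0$. There is $\delta\in vF$, the \textbf{threshold}, such that $P$ is unramified on the polydisc $vT\ge\delta$ and has nontrivial reduction there. It is unramified on $vT\ge\delta'$ if and only if $\delta'\ge\delta$. All of this persists over extensions of $t$-fields.
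\end{lemma}
\begin{proof}
First let $U=\ker Q$, so that $P$ is given by $f=\sum_{\mu\ne0}f_\mu T^\mu$. Put
\[
N_j(F)=\Big\{\sum_{q_i\le p^j}\beta_ic_i^{q_i}\Bigm| c_i\in F\Big\}.
\]
This is the $F^{p^j}$-span of finitely many vectors $\beta_it^{Iq_i}$ with independent reductions. Choose an orthogonal complement $C_j(F)$ spanned by vectors of the standard $F^{p^j}$-basis of $F^r$. Subtracting values of $Q$, from the top degree downwards, we achieve that $f_\mu\in C_j(F)$ whenever $p^j$ is the exact power of $p$ dividing $\mu$. This normal form survives rescaling of $T$, extension of $t$-fields, and reduction. A nonzero polynomial in normal form is not a value of $Q$, as one sees from its leading monomial. So we can take $\delta=\max_\mu(-vf_\mu/|\mu|)$.

In general, if $P/Z$ is trivial, then $P$ comes from a $Z$-torsor. Otherwise write $P$ as in \eqref{dev} on the threshold polydisc of $P/Z$, with $P'$ pointed and $f(0)=0$. If $f$ is unramified there, the same threshold works for $P$. If not, the threshold of $f$ works, because $P'$ has trivial reduction on smaller polydiscs. This last fact also shows that $P$ is ramified on every larger polydisc.
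\end{proof}

By truncation, the lemma also applies to a power series which converges on a disc and is ramified there.

A torsor $P$ on $\A^1$ is \textbf{mobile} if it has an action of $\Ga$ which commutes with $U$ and covers translations $T\mapsto T+\psi(u)$ with $\psi\ne0$. If $P$ is pointed and mobile, then it is trivial exactly if $\ker\psi$ fixes the base point, because $U$ is wound.

Let $G_D$ be the split unipotent group of all pairs $(g,b)$, where $b\in\Ga$ and $g\in G$ has as $(i,j)$-entry a polynomial in $T$ of degree at most $D(j-i)$. It acts on polynomial maps $h:\A^1\to V$ by $h\mapsto g(T)h(T-b)$. The stabilizer $S$ of $h$ acts faithfully on the torsor of $h$. As $U$ is wound, no subgroup $\Ga$ of $S$ acts fibrewise. So the torsor is mobile if and only if $S^\natural$ is not wound for some $D$. In particular, mobility descends along separable extensions.

\begin{lemma}\label{mobile}
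Let $P$ be a pointed, nontrivial and mobile torsor on $\A^1$.

\noindent a) For large $D$ we have $S^w\prec U$.

\noindent b) Over a field as in Lemma~\ref{threshold}, the reduction of $P$ on its threshold disc is mobile.
\end{lemma}
\begin{proof}
a) Take a subgroup $A\cong\Ga$ of $S^\natural$. Its commutator with a separable point of $S^\natural$ is a family of fibrewise automorphisms parametrized by $\A^1$, hence trivial. So $A$ is central. Since $A\times U$ is transitive on $P$, the kernel $C$ of the translation map $S^\natural\to\Ga$ embeds in $U$ through its action on the base point. We have $S^\natural/A=C/B$ with $B=A\cap C$, and $B\neq0$ because $P$ is nontrivial. If $\dim S^w=\dim U$, then $C$ is open in $U$ and $S^w=C/B$.

b) Normalize the threshold to $0$, and rescale $u$ so that $v\psi=0$. The action is then an isomorphism between integral models over $\cO_F[u,T]$. It is integral by Lemma~\ref{bound}, and we reduce it.
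\end{proof}

\section{Construction of maximal extensions}
For a polynomial $f$ we write $f_\mu$ for its Hasse derivatives, so that $f(X+T)=\sum f_\mu(X)T^\mu$. An additive map $Q(X)$ is \textbf{triangular} if, for indices $j_1<j_2<\dots$, its $i$-th entry is monic in $X_{j_i}$ and involves no earlier variables. A polynomial is \textbf{standard} if for every $i$ its degree in $X_{j_i}$ is less than that of the $i$-th entry. Modulo equations $Q(X)=a$, each polynomial equals a unique standard one.

\begin{lemma}\label{standard}
Take an immediate extension $L|E$ of real $t$-fields and $x\in L^m$. Assume that $r=\sup v(x-E^m)$ is finite and not attained, and that $r=0$ or $r\notin vE$. Then there are a triangular additive map $Q$ over $\cO_E$ and a tuple $a$ over $E$ such that:

\noindent{\rm (L1)} the linear part of $Q$ has surjective reduction, and $Q$ is linear if $r\ne0$;

\noindent{\rm (L2)} $v(Q(x)-a)>r$;

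\noindent{\rm (L3)} $vf_\mu(x)+|\mu|r>vf(x)$ for all nonzero standard $f\in E[X]$ and all $\mu\ne0$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of additive polynomials over $Ev$, linear if $r\neq0$, that have an additive (respectively linear) lift $P$ with $v(P(x)-b)\ge r$ for some $b\in E$. The choice of the lift is irrelevant, because $x$ can be approximated to values close to $r$. As $L|E$ is immediate, $b$ can be chosen with $v(P(x)-b)>r$.

If $r\neq0$, then $\mathcal N$ is a vector space. If $r=0$, then $\mathcal N$ is a left module over the left euclidean ring of additive polynomials in one variable. In both cases it has a triangular basis, which we lift to $Q$. For $r=0$, \eqref{orth} shows that $\sum t^IP_I^p\in\mathcal N$ implies $P_I\in\mathcal N$ for all $I$. So the linear parts of a basis are independent. This gives (L1) and (L2). No nonzero element of $\mathcal N$ is standard.

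Let $f$ be a counterexample to (L3) of least degree, and put
\[
\gamma=\min_{\mu\ne0}\,(vf_\mu(x)+|\mu|r)\le vf(x).
\]
The $f_\mu$ with $\mu\neq0$ satisfy (L3). It follows that $\gamma$ is attained only by exponents $\mu$ of additive monomials. For $c\in E^m$ with $v(x-c)$ close to $r$, let $P=\sum f_\mu(c)X^\mu$, summed over these $\mu$. The Taylor expansion at $c$ gives $v(P(x)-P(c)+f(c))\ge\gamma$. If $r=0$, a scalar multiple of $P$ reduces to a nonzero standard element of $\mathcal N$. If $r\notin vE$, then $P$ is homogeneous, so a scalar multiple has the form $\sum t^I\ell_I^{p^j}$ with integral linear forms $\ell_I$, not all reducing to $0$. By \eqref{orth}, they reduce to standard elements of $\mathcal N$. Both cases are impossible.
\end{proof}

If moreover $Q(x)=a$, we call the henselization $E(x)^h$ a \textbf{linear chart} over $E$. The ring $E[x]$ is dense in it. Let $x'$ be any solution of $Q(X)=a$ in any valued extension of $E$ such that
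\begin{equation}\label{limit}
v(x'-c)\ge v(x-c)\quad\text{for all }c\in E^m .
\end{equation}
By (L3), for each standard $f\ne0$ there is $c$ with $v(f(x')-f(c))>vf(c)$ for all such $x'$. Hence \emph{$x\mapsto x'$ defines an embedding of valued fields over $E$}.

A \textbf{linear step} over $E$ is a $t$-field which is a directed union of linear charts over $E$. A \textbf{residual step} is a $t$-field which is a directed union of Gauss fields over $E$; these Gauss fields are its \textbf{charts}. In both cases, for each chart $C$ and each $j$ there is a chart $C'$ with $C\subseteq E\cdot C'^{\,p^j}$. A \textbf{linear tower} over $K$ is the union of a continuous well-ordered chain $(E_\alpha)$, where $E_0$ is a residual step over $K$ and each $E_{\alpha+1}$ is the completion of $E_\alpha$ or a linear step over $E_\alpha$.

\begin{proposition}\label{exist}
Let $K$ be a henselian real $t$-field and $k$ an extension of $Kv$ in which the residues of $t$ form a $p$-basis. There is a linear tower $M$ over $K$ which is maximal and has residue field $k$.
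\end{proposition}
\begin{proof}
Let $E$ be a residual step with $Ev\subseteq k$, and take $z\in k\setminus Ev$. Let $k_n$ be generated over $Ev$ by the components of $z$ of level $n$, and let $C_n$ be a Gauss field over $E$ with residue field $k_n$. The henselian field $E\cdot C_{n+1}^p$ has a residue field containing $k_n$, so $C_n$ embeds in it. The union of the $C_n$ is a $t$-field and a directed union of Gauss fields over $K$. By transfinite iteration we obtain $E_0$ with residue field $k$.

Now let $E$ be a complete real $t$-field which is not maximal. Take $y\notin E$ in a maximal immediate extension $L$. After scaling $y$, Lemma~\ref{standard} applies to the tuple $y_n$ of its components of level $n$, with $r_n=r/p^n$. By (L1), (L2) and Hensel's Lemma, there is an exact solution $x_n$ in $L$ of the resulting equations with $v(x_n-y_n)>r_n$. Then $C_n=E(x_n)^h$ is a linear chart. The tuple $\sum_It^Ix_{n+1,I}^p$ differs from $y_n$ by a tuple of value $>r_n$. So Hensel's Lemma corrects it to an exact solution of the equations of level $n$ in $E\cdot C_{n+1}^p$. This solution satisfies \eqref{limit}, and we get an embedding $C_n\to E\cdot C_{n+1}^p$. The direct limit is a linear step and a proper immediate extension of $E$. Alternating completions and such steps, we reach a maximal field.
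\end{proof}

\begin{lemma}\label{taylor}
Every chart $C$ over $E$ has a separating transcendence basis $y=(y_1,\dots,y_d)$ and a real number $r\le\sup v(y-E^d)$ with the following properties. Let $\sum_mD_i^{(m)}(g)T^m$ be the Taylor expansion of $g\in C$ under $y_i\mapsto y_i+T$.

\noindent a) We have $vD_i^{(m)}(g)+mr\ge vg$.

\noindent b) Take an embedding $\iota$ of $C$ in a henselian field, and an element $T_0$ of that field with $vT_0\ge\rho$ for some $\rho\in vE$, $\rho>r$. Then there is an embedding $\iota'$ which agrees with $\iota$ on $E$ and on the residue field, such that the partial sums of $\sum\iota(D_i^{(m)}g)T_0^m$ approximate $\iota'g$ to every value in $vE$.

The same holds for $E\cdot C^{p^n}$, with $y^{p^n}$ and $p^nr$ in place of $y$ and $r$.
\end{lemma}
\begin{proof}
For a Gauss field take $y=u$ and $r=0$, and use Hensel's Lemma. For a linear chart, let $y$ consist of the entries of $x$ outside an invertible minor of the linear part of $Q$. Moving $y_i$ moves $x$ along a power series solution of $Q=0$, which is integral, and linear if $r\neq0$. The moved point satisfies \eqref{limit}. So a) and b) hold on $E[x]$ by (L3), and on $C$ by density. For the last assertion use \eqref{orth}, and apply b) to $T_0^{1/p^n}$ in the field of $p^n$-th roots.
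\end{proof}

\section{Simplifying torsors}
In this section $K$ is a henselian real $t$-field, and $M=\bigcup E_\alpha$ is a maximal linear tower over $K$ with residue field $k$. We fix an $|M|^+$-saturated elementary extension $K^*$ of $K$ and an embedding $\varphi:k\to K^*v$ over $Kv$. An \textbf{embedding} of a field between $K$ and $M$ will mean an embedding in $K^*$ over $K$ which induces $\varphi$ on the residue field.

A \textbf{problem} over $E=E_\alpha$ is a $U$-torsor over $E$ which becomes trivial over $M$. Here $U$ is a wound $k$-group. It is descended, together with its series, to a finitely generated field, and this field is lifted to a subfield $k_0$ of $\cO_{E_0}$. Such lifts exist by Hensel's Lemma. An embedding $\iota$ \textbf{solves} the problem if it makes the torsor trivial over $K^*$.

\subsection{Orbits}
\begin{lemma}\label{orbit}
Let $E=E_\alpha$. Let a split unipotent $\F_p$-group $G'$ act on a space $X$ of tuples of polynomials, by polynomial formulas over $\cO_E$. Take $x=(x_n)\in X(\cO_{E^\omega})$ whose residue lies in $G'(M^\omega v)\,x_0$ for some $x_0\in X(k)$, and let $S$ be the stabilizer of $x_0$. Fix $\varepsilon>0$ in $vK$. For almost all $n$ there is a problem $P_n$ over $E$ with group $S^w$ and the following property. If $\iota$ solves $P_n$, then for some $z\in G'(K^*)$ with $s(z)\le\varepsilon$, the point $z^{-1}\iota(x_n)$ is integral and has residue $\varphi(x_0)$.
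\end{lemma}
\begin{proof}
The transporter from $x_0$ to the residue of $x$ is an $S$-torsor over $E^\omega v$. It has a point in the separable extension $M^\omega v$. So its largest geometrically reduced subscheme is an $S^\natural$-torsor, which induces an $S^w$-torsor. With $V$ and $G$ chosen for $S^w$, represent the latter by the residue of a point $(f_n)\in V(\cO_{E^\omega})$. Let $P_n$ be the torsor of $f_n$. For almost all $n$, some $G(M)$-translate of $f_n$ has the same residue as $o$, so $P_n$ is trivial over $M$.

Suppose that for almost all $n$ some $\iota_n$ solves $P_n$ but violates the conclusion. In the ordinary ultrapower of $K^*$, consider the valuation ring of elements whose size is below every positive element of $vK$. The $\iota_n$ embed $E^\omega v$ in its residue field $\kappa$. By Lemma~\ref{bound}, our $S^w$-torsor is trivial over $\kappa$. Torsors under split unipotent groups are trivial, so the transporter has a point over $\kappa$. A lift $(z_n)$ of this point satisfies the conclusion for almost all $n$, a contradiction.
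\end{proof}

\subsection{The ramified case}
\begin{proposition}\label{absorb}
Let $E'|E$ be the residual step $E_0|K$ or a linear step of the tower. Take a problem $P$ over $E'$ with group $U$, defined over a chart $C\supseteq k_0$. Assume that $P$ has positive size over every chart containing $C$. Then there is a problem $P'$ over $E'$ with group $U'\prec U$ such that, if an embedding of $E'$ solves $P'$, then an embedding of $C$ solves $P$.
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.} For each $n$ choose a chart $C_n$ with $C\subseteq E\cdot C_n^{p^{2n}}$, and put $C_{n,j}=E\cdot C_n^{p^{n+j}}$ for $|j|\le n$. Let $s_n>0$ be the size of $P$ over $C_{n,0}$. Represent $P$ by $f_n\in V(C_{n,0})$ with $s(f_n)\le2s_n$.

Let $\Omega$ be the metric ultraproduct of the fields $(M,v/s_n)$, and $\kappa$ its residue field. Inside $\Omega$, let $F_j$ be the ultraproduct of the $C_{n,j}$ and $\hat E$ that of $E$. Put $F=F_0$. Then $F_{j+1}=F_j^p(t)$. The point $f=(f_n)\in V(F)$ is ramified over $F$ by the choice of $s_n$. It is trivial over $\Omega$ by Lemma~\ref{bound}.

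Take $y$ and $r$ for $C_n$ as in Lemma~\ref{taylor}; they depend on $n$. Choose $\pi_n\in E^{p^n}$ with $|v\pi_n-p^nr|\le s_n/n$. For each sequence $i=(i_n)$ of indices, the substitutions $y_{i_n}^{p^n}\mapsto y_{i_n}^{p^n}+\pi_nT$ induce compatible homomorphisms
\[
\tau_i=\sum_mD_i^{(m)}T^m:\ F_j\longrightarrow F_j[[T^{p^j}]]\qquad(j\in\Z).
\]
The $D_i^{(m)}$ do not decrease values. The $\tau_i$ are trivial on $\hat E$, and on $k_0$ since $k_0\subseteq C_{n,n}$.

\smallskip
\emph{Step 2: for some $i$, the series $\tau_if$ is ramified over $\Omega$ on a disc $vT\ge\delta$ with $\delta>0$.} Put $\lambda=Fv$ and $\lambda_j=F_jv=\lambda^{p^j}(t)$ for $j\ge0$. We first show that
\begin{equation}\label{kernel}
\lambda_{j+1}=\{g\in\lambda_j\mid D_i^{(p^j)}g=0\text{ for all }i\}.
\end{equation}
On $C_{n,j}$, the derivations $\partial_l$ with respect to the $y_l^{p^{n+j}}$ commute, satisfy $\partial_l^p=0$, and have common kernel $C_{n,j+1}$. For $c\in E^d$ and $z_l=(y_l-c_l)^{p^{n+j}}$, the element $g_0=\sum_{0\le J_l<p}(-z)^J\partial^Jg/J!$ lies in this kernel. By Lemma~\ref{taylor}, for any $\varepsilon>0$ a suitable $c$ gives $v(g-g_0)\ge\min_lv\partial_lg+p^{n+j}r-\varepsilon$. This proves \eqref{kernel}.

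Apply \eqref{dev} to the first quotient of $U$ over which $f$ is ramified. We get an anisotropic $Q$ and a class $a\in F^r$ which is ramified over $F$ and unramified over $\Omega$. Since $F$ is spherically complete, we may assume that $a$ has the least size $\sigma>0$ in its class. Let $\bar a\in\lambda^r$ be its leading term, normalized by a high $p$-power of an element of $\hat E$. Then $\bar a\in Q^\circ(\kappa^m)$, but $\bar a\notin Q^\circ(\lambda^m)$.

Suppose that the claim of this step fails. Then on each disc $vT\ge\delta>0$ we have $\tau_ia=Q(Y)+{}$an integral series, with $\wt Y\le\sigma$. In the coefficient of $T^{p^j}$, the terms from $Q^-(Y)$ and from the integral series have size at most $\sigma/p+p^j\delta$. Taking $\delta$ small, we obtain
\begin{equation}\label{Nj}
D_i^{(p^j)}\bar a\in N_j(\kappa)\quad\text{for all $i$ and $j$},
\end{equation}
with $N_j$ as in the proof of Lemma~\ref{threshold}. Subtracting elements of $Q^\circ(\lambda^m)$ from $\bar a$ preserves \eqref{Nj}.

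Assume inductively that $\bar a\in\lambda_j^r$. The $\lambda^{p^j}$-subspace $N_j(\kappa)\cap\lambda_j^r$ is spanned by the vectors $\beta_lt^{Iq_l}$ with $q_l\le p^j$, and it is contained in $Q^\circ(\lambda^m)$. These vectors lie in $\lambda_{j+1}^r$. So there is a projection $\Pi$ of $\lambda_j^r$ with this kernel which commutes with all $D_i^{(p^j)}$. By \eqref{Nj} and \eqref{kernel}, $\Pi\bar a\in\lambda_{j+1}^r$, and we replace $\bar a$ by $\Pi\bar a$. Once $p^j\ge\max q_l$, we have $\bar a\in N_j(\kappa)\cap\lambda_j^r\subseteq Q^\circ(\lambda^m)$. This is a contradiction.

Fix such an $i$, write $\tau=\tau_i$, and let $\delta>0$ be the threshold of $\tau f$ over $\Omega$.

\smallskip
\emph{Step 3: the reduction of $\tau f$ on its threshold disc is mobile.} The union $F_-=\bigcup_jF_{-j}$ is a $t$-field. Let $F'$ be its strict henselization and $L$ a maximal immediate extension of $F'$. Amalgamate $L$ and $\Omega$ over $F_-$ by Lemma~\ref{amalg}. By Lemma~\ref{descent}, $f$ is unramified over $L$, hence trivial. By Lemma~\ref{threshold}, $\tau f$ has threshold $\delta$ over $L$ as well. The two reductions become isomorphic over a separable extension, so it suffices to work over $L$.

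Choose $\varpi\in\hat E$ of value $\delta$ and $g\in G(L[T])$ such that $h(T)=g(T)^{-1}\tau f(\varpi T)$ is integral. Let $\bar h$ be its reduction. For $0<\eta<\delta$, take $\zeta\in\hat E$ of value $\delta-\eta$ with a compatible system of $p$-power roots in $\hat E$. Substituting $T=\zeta$ in $\tau$ defines an isometric automorphism $\sigma_\zeta$ of $F_-$. It extends to $F'$, acting trivially on the residue field. For each $x\in\cO_{F'}$ there is $c>0$, independent of $\zeta$, with $v(\sigma_\zeta x-x)\ge c\,v\zeta$.

By Lemma~\ref{amalg}, $\sigma_\zeta$ extends to an embedding of $L$ in a $t$-field $L_\zeta\supseteq L$. Since $(\sigma_\zeta\tau f)(T)=\tau f(\zeta+T)$, we have
\begin{equation}\label{shift}
h(\zeta/\varpi+T)=g(\zeta/\varpi+T)^{-1}(\sigma_\zeta g)(T)\cdot(\sigma_\zeta h)(T).
\end{equation}
On a disc slightly larger than the unit disc, $h$ differs from a polynomial over $\cO_{F'}$ by a series of positive value. Now let $\eta$ run through a null sequence and pass to the metric ultraproduct of the $L_\zeta$. There $h(\zeta/\varpi+T)$ and $\sigma_\zeta h$ are integral. Their reductions are $\bar h(b+T)$ and $\bar h(T)$, where $b$ is the residue of $\zeta/\varpi$.

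The matrix in \eqref{shift} has bounded degree, and it is integral by Lemma~\ref{bound}. So for some $D$, the stabilizer $S$ of $\bar h$ in $G_D$ has a point with translation part $\pm b$. But $b$ has negative value under the fine valuation, which is trivial on $Lv$ and has a residue field separable over $Lv$. By Lemma~\ref{bound}, $S^\natural$ is not wound.

\smallskip
\emph{Step 4: return to a finite index.} We now have a pointed, nontrivial, mobile torsor on $\A^1_\kappa$. With its fine valuation, $\kappa$ is a $t$-field with divisible value group. By Lemmas~\ref{threshold} and~\ref{mobile}\,b), after rescaling $T$ this torsor has a nontrivial mobile reduction with respect to the fine valuation. The existence of an action of given degree for which $\ker\psi$ moves the base point is a first-order condition.

So {\L}o\'s's theorem gives a constant $N_0$ and, for almost all $n$, the following data:
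\begin{itemize}
\item an element $\varpi_n\in E$ with $v\varpi_n=(\delta+o(1))s_n$;
\item a matrix $g_n\in G(M[T])$ of size at most $N_0s_n$;
\item a polynomial map $h_n\in V(E'[T])$ such that $g_n^{-1}h_n$ is integral. Its reduction $\bar h_n$ satisfies $\bar h_n(0)=o$ and defines a nontrivial mobile torsor over $k$.
\end{itemize}
Here $h_n$ is obtained by truncating $\tau f$ in the coordinates of the affine space $V$. For any prescribed $N$ we can arrange, without changing $N_0$, that $h_n$ agrees with the Taylor series of $f_n$ under $y_{i_n}^{p^n}\mapsto y_{i_n}^{p^n}+\pi_n\varpi_nT$ up to value $Ns_n$ on the disc $vT\ge-\delta s_n/2$. We take $N$ large compared with $N_0$ and fix such an $n$.

\smallskip
\emph{Step 5: the new problem.} By Lemma~\ref{descent} there is $g_0\in G(E'^\omega[T])$ with $g_0^{-1}h_n$ integral. By Lemma~\ref{bound}, $g_0^{-1}g_n$ is integral. So for large $D$, Lemma~\ref{orbit} applies to $G_D$, $x=g_0^{-1}h_n$ and $x_0=\bar h_n$, with a small $\varepsilon$. It gives a problem $P'$, whose group is $\prec U$ by Lemma~\ref{mobile}\,a).

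Let $\iota$ solve $P'$. Evaluating the conclusion of Lemma~\ref{orbit} at $T=0$, we find $b\in K^*$ with $s(b)\le\varepsilon$, and $g\in G(K^*)$, such that $g^{-1}\iota(h_n)(b)$ has the same residue as $\iota(o)$. The size of $g$ is bounded by a multiple of $N_0s_n$ that does not depend on $N$. Apply Lemma~\ref{taylor}\,b) to $C_{n,0}$ and $T_0=\iota(\pi_n\varpi_n)b$. This gives an embedding $\iota'$ of $C_{n,0}\supseteq C$ such that $\iota'(f_n)-\iota(h_n)(b)$ has value at least $Ns_n$. By the choice of $N$, the point $g^{-1}\iota'(f_n)$ has the same residue as $\iota'(o)$. Hensel's Lemma shows that $\iota'$ solves $P$.
\end{proof}

\subsection{The unramified case}
\begin{proposition}\label{push}
Let $E'|E$ be a linear step of the tower, and assume that every problem over $E$ is solved by an embedding of $E$. If a problem $P$ over $E'$ has size $0$ over a chart $C$, then it is solved by an embedding of $C$.
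\end{proposition}
\begin{proof}
Write $C=E(x)^h$ with equations $Q(X)=a$. By density and Lemma~\ref{bound}, we may assume that $P$ is given by $f(x)$, where $f\in V(E[X])$. By saturation and \eqref{limit}, it suffices to do the following for each $\varepsilon>0$. We find an embedding $\iota$ of $E$ and a solution $x'$ in $K^*$ of the transported equations such that $\iota(f)(x')$ is trivial and $v(x'-\iota c)\ge r-\varepsilon$ for some $c\in E^m$ with $v(x-c)\ge r-\varepsilon$.

By (L3), the value of a standard polynomial at $x$ is its Gauss value on the polydisc $v(X-x)\ge r$. By density, $f$ therefore has size $0$ on the part of this polydisc defined by $Q(X)=a$.

Suppose first that $r\notin vE$. As $Q$ is linear, we may discard the equations and the dependent variables. By Lemma~\ref{descent}, $f$ is unramified on this polydisc over $M^\omega$. Over $M$, the torsor $f(x+T)$ is either trivial or has a threshold $\delta\in vM$. In the latter case $\delta\le r$, and so $\delta<r$. Hence for $c\in E^m$ with $v(x-c)$ close to $r$, the point $f(c)$ is trivial over $M$. It is a problem over $E$. Take $\iota$ solving it and $x'=\iota c$.

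Now let $r=0$. Choose $c\in(E^\omega)^m$ with $v(x-c)\ge0$. We have Gauss rings
\[
E^\omega[T]/(Q(T)-a+Q(c))\qquad\text{and}\qquad M[T]/(Q(T)).
\]
By Lemma~\ref{descent} there are matrices $g_0$ and $g$ over them such that $g_0^{-1}f(c+T)$ and $g^{-1}f(x+T)$ are integral. Since $f(x)$ is trivial over $M$, we may assume that the reduction $\bar f$ of the latter satisfies $\bar f(0)=o$.

Let $G'$ be the analogue of $G_D$ for $m$ variables. It acts on pairs $(a',f')$, where $f'$ is a $V$-valued map modulo $Q=a'$ written with standard polynomials, by
\[
(g',b)\cdot(a',f')=\big(a'+Q(b),\ g'(T)f'(T-b)\big).
\]
The translation $x-c$ is integral. By Lemma~\ref{bound}, so is the matrix which compares $g_0$ and $g$ over $M^\omega$. So for large $D$, the residue of $(a-Q(c),\,g_0^{-1}f(c+T))$ lies in the $G'(M^\omega v)$-orbit of $(0,\bar f)$.

Apply Lemma~\ref{orbit}, and solve the resulting problem over $E$ by some $\iota$. We obtain a tuple $x''$ as close to $\iota c_n$ as required, with $v(\iota(Q)(x'')-\iota a)>0$. Moreover, modulo the equations, a $G$-translate of $\iota(f)(x''+T)$ reduces to $\bar f$. By (L1) and Hensel's Lemma, there is an exact solution $x'$ with $v(x'-x'')>0$. A $G(K^*)$-translate of $\iota(f)(x')$ has residue $\bar f(0)=o$, so $\iota(f)(x')$ is trivial.
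\end{proof}

\section{Proofs of the main theorems}
\begin{proposition}\label{main}
In the setting of the previous section, assume that $K$ satisfies {\rm (W)}. Then every problem over every $E_\alpha$ is solved by an embedding of $E_\alpha$. In particular, $M$ has an embedding.
\end{proposition}
\begin{proof}
We use induction on $\alpha$. By saturation, it always suffices to find suitable embeddings of the members of a directed family of subfields with union $E_\alpha$. This settles limit ordinals.

Suppose that $E_{\alpha+1}$ is the completion of $E_\alpha$. It is a separable extension, so the henselian field $E_\alpha$ is existentially closed in it \cite[Theorem 5.9]{Ku2}. Hence every embedding of $E_\alpha$ extends to $E_{\alpha+1}$. By Lemma~\ref{bound}, a problem over $E_{\alpha+1}$ can be replaced by a nearby one over $E_\alpha$.

For the residual step and for linear steps, we use a second induction on the group of the problem $P$, along the well-founded relation $\prec$. Take a chart $C$ over which $P$ and its group are defined. If $P$ has positive size over all charts containing $C$, then Proposition~\ref{absorb} and the second induction give an embedding of $C$ which solves $P$. Otherwise, after enlarging $C$, we may assume that $P$ has size $0$ over $C$.

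For a linear step we conclude by Proposition~\ref{push}. For the residual step, the Gauss field $C$ satisfies (W) by Lemma~\ref{nucleus}\,b). So $P$ is unramified over $C$, by Lemma~\ref{descent} applied with the $p$-basis $(t,u)$. Since $P$ is trivial over $M$, its reduction is trivial over $k$, and hence over $K^*v$. Thus every embedding of $C$ solves $P$. An embedding exists: lift the images of the residues of $u$ and apply Hensel's Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Combine Propositions~\ref{exist} and~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Assume a), with maximal immediate extension $M$. Then $K$ is henselian and defectless \cite[Lemma 5.5]{Ku2}. Let $t$ consist of lifts of a $p$-basis of $Kv$, together with an element of least positive value if $vK$ is a $\Z$-group. For each coarsening $w$ with divisible value group, $(K,w)$ and $(M,w)$ are $t$-fields. So a map $Q$ which is anisotropic over $(K,w)$ remains so over $(M,w)$. This field is maximal and satisfies (W). Take an optimal $y$ in $M$, and $c\in K$ with $vc=\min\{0,v(a-Q(y))\}$. The inequality $v(a-Q(Y))\ge vc$ has a solution in $K$, and this solution is optimal for $w$. This proves b).

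Now assume b), and choose $t$ in the same way. Let $v=v_0,v_1,\dots,v_n$ be the coarsenings of $v$, with $v_n$ trivial. Give $K_i=Kv_i$ the valuation induced by $v$. Let $K^*$ be a sufficiently saturated elementary extension of $K$ with all these valuations, and define $K_i^*$ accordingly. We construct maximal immediate extensions $M_i$ of $K_i$, with $p$-basis the residues of $t$, which embed in $K_i^*$ over $K_i$.

If $vK$ is divisible, start with $M_0=K_0$. If it is a $\Z$-group, start with the completion $M_1$ of the discretely valued field $K_1$. It is a separable extension because $K_1$ is defectless of finite $p$-degree, so it embeds by \cite[Theorem 5.9]{Ku2}.

Suppose that $M_i$ is constructed. The valuation induced by $v_i$ makes $K_{i+1}$ a henselian real $t$-field with residue field $K_i$. It inherits (W) from $(K,v_i)$: lift $Q$ and $a$, and note that by \eqref{aniso} an optimal solution is $v_{i+1}$-integral. Theorem~\ref{lift} with $k=M_i$ gives a field $M_{i+1}$ and an embedding in $K_{i+1}^*$ which lifts that of $M_i$. With the composite valuation, $M_{i+1}$ is maximal and immediate over $K_{i+1}$, and the embedding preserves this valuation. Finally, $M_n$ embeds in $K^*$ over $K$, which proves a).
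\end{proof}

\begin{proof}[Proof of Corollary~\ref{extr}]
A nontrivially valued extremal field is henselian and defectless, and its value group is divisible or a $\Z$-group \cite{AK}. If it is perfect, then it is tame and \cite{Ku2} applies. Otherwise take $t$ and $w$ as above, and let $Q=(Q_1,\dots,Q_r)$ and $a$ be given. For large $q$ choose distinct monomials $t^{I_1},\dots,t^{I_r}$ with exponents below $q$. By \eqref{orth}, the $w$-value of $\sum_jt^{I_j}(a_j-Q_j(y))^q$ is $q\,w(a-Q(y))$. This expression is an additive polynomial plus a constant. In an extremal field of finite $p$-degree, its $v$-value attains a maximum \cite[Theorem 3.4]{AK}. So (W) holds, and Theorem~\ref{MT} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hahn}]
A $p$-basis $t$ of $k_1$ is one of $k$, and $M=k((\Gamma))$ is a maximal $t$-field. If $K$ is existentially closed in $M$, then it is henselian and closed under components, and (W) follows as in the proof of Theorem~\ref{MT}.

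For the converse, by Proposition~\ref{main} it suffices to show that $M$ is a linear tower over $K$. We use that the field generated by a truncation closed set containing $k$ is truncation closed, and so is its henselization \cite{vdD}. The field $E_0=(K\cdot k)^h$ is a truncation closed residual step over $K$. Completions and unions of chains preserve truncation closedness.

Let $E\supseteq E_0$ be a complete truncation closed $t$-field with $E\neq M$. Choose $y\in M\setminus E$ all of whose proper truncations lie in $E$. The supremum $r$ of its support is finite and not attained, and it equals $\sup v(y-E)$. If $r\in\Gamma$, multiply $y$ by a monomial to make $r=0$.

Apply Lemma~\ref{standard} to the tuple $y_n$ of components of level $n$, taking the coefficients of $Q$ in $k$. The support of $Q(y_n)$ lies below $r/p^n$. By (L2), the entries of $Q(y_n)$ are truncations of those of $a$, so they lie in $E$. We may therefore take $a=Q(y_n)$, and $E(y_n)^h$ is a linear chart. It is truncation closed, because the proper truncations of the entries of $y_n$ lie in $E$. The union of these charts is a truncation closed linear step which contains $y$. By transfinite induction we exhaust $M$.
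\end{proof}

\end{document}
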